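\documentclass[pra]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Universal variational functions of a pumped $d$-level system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersson and Stenholm showed that a pumped system has a quadratic functional
which decreases in time. Their functional is built from the eigenvectors of one
constant, diagonalizable generator. We ask which quadratic functionals decrease
for all pumped systems with $d$ levels, including time-dependent and
non-diagonalizable ones. When the internal relaxation consists of level-to-level
transitions, and for every relaxation when $d=2$, we find all of them. They are
characterized by the positivity of certain $d\times d$ Loewner matrices. For
arbitrary Lindblad relaxation and scale-covariant functionals, size $d$ is
necessary and size $2d-2$ is sufficient. For every $d\geq2$ the class obtained is
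strictly larger than the family of monotone metrics of Petz and Yamagata. As a
consequence, the dissipation rate of the Bures metric is at most a factor of
order $d$ times that of the geometric-mean metric, whatever the state. For
level-to-level transitions we find the best factor exactly; for two levels it is
$1+3\sqrt3/4$.
\end{abstract}

\maketitle

\section{Introduction}

An irreversible process distinguishes earlier states from later ones, and a
Lyapunov function expresses this distinction by a number. Such a function is most
informative when it can be written down without knowing the rates of the process.
The relative entropy is the standard example in the theory of open quantum
systems \cite{Lindblad75,Spohn}.

Stenholm and collaborators developed a quadratic alternative, in which a metric
operator $\Omega$ is assembled from the left eigenvectors of the generator
\cite{JS}. Andersson and Stenholm \cite{AS} extended it to pumped systems, where
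population enters from outside and decays to unobserved levels. Their functional
of the deviation from the steady state decreases monotonically. The generator must
be constant and have a complete set of eigenvectors, and the metric has to be
recomputed whenever the generator changes.

Metrics that are independent of the dynamics are known from information geometry.
Following Morozova and Chentsov \cite{MC}, Petz \cite{Petz} showed that the metrics
contracted by all quantum channels correspond to operator monotone functions; see
also \cite{LR}. They serve as Lyapunov functions in \cite{Temme,RS,SZ}. The closest
result to ours is that of Yamagata \cite{Yamagata}, who obtained the same
correspondence for trace non-increasing maps with additive noise, which include the
propagators of pumped systems. Recently a one-parameter subfamily of these metrics
was shown to decide convertibility of Gaussian shift models \cite{YT}.

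The classifications in \cite{Petz,Yamagata} demand contraction for matrices of all
sizes at once. They therefore do not tell which functionals decrease for a system
with a given number $d$ of levels. To our knowledge this question has not been
answered, and it is the subject of the present paper. We obtain three results.
\begin{enumerate}
\item For arbitrary driving, pumping, decay and level-to-level transitions, we give
a necessary and sufficient condition for every $d\geq 2$. For $d=2$ this covers all
completely positive pumped equations.
\item For general jump operators, matrix monotonicity of order $2d-2$ can replace
operator monotonicity, although the metric acts on a space of dimension $d^2$.
Order $d-1$ is necessary.
\item The additional functionals yield an inequality between dissipation rates
whose constant is independent of the state and has the optimal order in $d$.
\end{enumerate}

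Section II defines the equations and the functionals. In Sec.~III we derive the
form of the metric and a balance equation for it, and then prove the three results.
Section IV applies them to the two-level system of \cite{AS}, and Sec.~V gives the
conclusions. A matrix calculation is placed in the Appendix.

\section{The pumped system}

\subsection{The equation of motion}

The ensemble is described by a positive $d\times d$ matrix $\rho$, with $d\geq2$,
whose trace is not fixed. It obeys
\begin{equation}
\partial_t\rho=\Lambda+\mathcal L\rho,\qquad
\mathcal L\rho=-i[H,\rho]-\tfrac12\{\Gamma,\rho\}
+\sum_\nu\Big(J_\nu\rho J_\nu^\dagger-\tfrac12\{J_\nu^\dagger J_\nu,\rho\}\Big).
\label{eom}
\end{equation}
Here $\Lambda\geq0$ is the pump, $H$ is the Hamiltonian, $\Gamma\geq0$ describes
decay out of the system, and the jump operators $J_\nu$ describe relaxation inside
it. This is the general generator of completely positive, trace non-increasing
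evolution \cite{GKSL}. All coefficients may depend piecewise continuously on time.

We grade the equations by the largest rank $r$ of a jump operator.
\begin{itemize}
\item For $r=1$ each jump has the form $|u\rangle\langle v|$ and takes an atom from
one state to another. The vectors are arbitrary, and $u\propto v$ gives the
dephasing of one level. We call these \emph{level-to-level transitions}.
\item The value $r=d-1$ covers every equation (\ref{eom}). Subtracting a multiple
of the identity from $J_\nu$ only changes $H$, and we may subtract an eigenvalue.
\end{itemize}

Let $\sigma(t)>0$ be a reference solution and $\rho(t)$ any other solution. Their
difference $X=\rho-\sigma$ satisfies
\begin{equation}
\partial_tX=\mathcal LX .
\label{hom}
\end{equation}
In \cite{AS} the reference is the steady state $\rho_0=-\mathcal L^{-1}\Lambda$. If
there is no steady state, or if it is singular, any solution with $\sigma(0)>0$ may
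be used. It remains positive definite, because
$\sigma(t)\geq V_t\sigma(0)V_t^\dagger$ with $V_t$ the invertible propagator of
\begin{equation}
G=-iH-\tfrac12\Gamma-\tfrac12\sum_\nu J_\nu^\dagger J_\nu .
\label{G}
\end{equation}

\subsection{Universal variational functions}

A \emph{metric} is a positive definite quadratic form on Hermitian matrices,
\begin{equation}
M_\sigma(X)=\Tr(X\,\Omega_\sigma X),
\end{equation}
whose self-adjoint metric operator $\Omega_\sigma$ is continuously differentiable
in $\sigma>0$. We call it \emph{$r$-universal} if $M_{\sigma(t)}(X(t))$ is
non-increasing for every equation (\ref{eom}) with jumps of rank at most $r$, and
for every pair of solutions as above. We call it \emph{universal} if this holds for
$r=d-1$. As $M$ is quadratic in $X$, the requirement $\sigma+X\geq0$ may be dropped
by rescaling $X$.

The answer will involve divided differences. For a continuously differentiable
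function $g$ on $(0,\infty)$ we write
\begin{equation}
g[p,p']=\frac{g(p)-g(p')}{p-p'},\qquad g[p,p]=g'(p).
\end{equation}
The matrix $(g[p_k,p_l])_{k,l=1}^n$ is the Loewner matrix at the nodes
$p_1,\dots,p_n$. We say that $g$ has \emph{property $L_n(q)$} if this matrix is
positive semidefinite whenever one of the $n$ nodes equals $q$. Nodes may be
repeated, which does not affect positivity.

A function is matrix monotone of order $n$ if $0<S\leq T$ implies $g(S)\leq g(T)$
for $n\times n$ matrices. By Loewner's theorem \cite{Loewner}, this holds exactly
when all its $n\times n$ Loewner matrices are positive semidefinite. Thus
\begin{equation}
\text{monotone of order }n\ \Longrightarrow\ L_n(q)\ \Longrightarrow\
\text{monotone of order }n-1 .
\label{orders}
\end{equation}
An operator monotone function is one that is monotone of every order.

\section{Properties of the time evolution}

\subsection{Form of the metric}

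We first show that a $1$-universal metric is, up to a positive constant factor,
\begin{equation}
M_\sigma(X)=\sum_{j,k}\frac{|X_{jk}|^2}{m(\sigma_j,\sigma_k)},\qquad
m(p,q)=m(q,p)>0,\qquad m(p,p)=p .
\label{kernel}
\end{equation}
Matrix elements refer to an eigenbasis of $\sigma$, the eigenvalues are $\sigma_j$,
and the kernel $m$ is continuously differentiable. The first steps adapt arguments
of \cite{MC,Petz,Yamagata} to continuous time and fixed $d$.

Both $H$ and $-H$ are allowed, so $M$ is invariant under simultaneous unitary
rotations of $\sigma$ and $X$. Take $\sigma$ diagonal. Invariance under diagonal
unitaries gives
\begin{equation}
M_\sigma(X)=\sum_{j,k}\alpha_{jk}X_{jj}X_{kk}+\sum_{j\neq k}\beta_{jk}|X_{jk}|^2,
\end{equation}
with symmetric coefficients depending on $\sigma$. Let $P_l=|l\rangle\langle l|$.
The pump $\Lambda=P_l$ acting alone, and the decay $\Gamma=P_l$ acting alone, give
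respectively the two inequalities
\begin{equation}
0\leq-\sigma_l\frac{\partial M}{\partial\sigma_l}
\leq\Tr\big(\{P_l,X\}\,\Omega_\sigma X\big).
\label{two}
\end{equation}
For diagonal $X$ the right side is $2X_{ll}\sum_k\alpha_{lk}X_{kk}$. It is
nonnegative for all such $X$ only if $\alpha_{lk}=0$ for $k\neq l$. If the $l$th row
of $X$ vanishes, then (\ref{two}) gives $\partial M/\partial\sigma_l=0$. Together
with permutation symmetry this yields $\alpha_{jj}=\alpha(\sigma_j)$ and
$\beta_{jk}=1/m(\sigma_j,\sigma_k)$ for some functions $\alpha$ and $m$. When
$\sigma_1=\sigma_2=p$, a rotation fixing $\sigma$ takes $P_1-P_2$ to
$|1\rangle\langle2|+|2\rangle\langle1|$. Hence $\alpha(p)=1/m(p,p)$.

Next let $J=|2\rangle\langle1|$ act alone, with $\sigma_1=p$, $\sigma_2=q$ and
$X=xP_1+yP_2$. Then
\begin{equation}
\partial_tM=-\big[p\alpha'(p)+2\alpha(p)\big]x^2+2\alpha(q)xy+p\alpha'(q)y^2\leq0 .
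\label{transfer}
\end{equation}
At $(x,y)=(p,q)$ this expression equals $p[\chi'(q)-\chi'(p)]$, where
$\chi(p)=p^2\alpha(p)$. Since $p$ and $q$ can be interchanged, $\chi'$ is constant.
The expression therefore attains its maximum, zero, at $(p,q)$, and its derivative
with respect to $y$ vanishes there. This gives $(q\alpha(q))'=0$. Normalizing so
that $q\alpha(q)=1$, we obtain (\ref{kernel}).

\subsection{The balance equation}

Now let $m$ be any kernel as in (\ref{kernel}), and define
\begin{equation}
g_q(p)=m(p,q),\qquad h_q(p)=\frac{p}{m(p,q)},\qquad Y=\Omega_\sigma X .
\end{equation}
Thus $X_{jk}=m_{jk}Y_{jk}$, where $m_{jk}=m(\sigma_j,\sigma_k)$. We introduce two
Hermitian matrices,
\begin{equation}
A_{kl}=2\sum_jY_{kj}\,g_{\sigma_j}[\sigma_k,\sigma_l]\,Y_{jl},\qquad
B_{kl}=2\sum_jX_{kj}\,h_{\sigma_j}[\sigma_k,\sigma_l]\,X_{jl}.
\label{AB}
\end{equation}

At fixed $Y$, the derivative of $\Tr(Y\Omega_\sigma^{-1}Y)$ in the direction
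$\dot\sigma$ is $\Tr(A\dot\sigma)$. For $m=p^aq^b+p^bq^a$ this is the product rule
applied to $2\Tr(Y\sigma^aY\sigma^b)$. The general case follows by approximating $m$
and its first derivatives, uniformly on compact squares, by symmetric polynomials.
The same approximation shows that (\ref{kernel}) is continuously differentiable in
$\sigma$. Differentiating the inverse, we find
\begin{equation}
\partial_tM=2\Tr(Y\partial_tX)-\Tr(A\,\partial_t\sigma).
\label{dM}
\end{equation}

The elementary identity
$m_{lj}-\sigma_l\,g_{\sigma_j}[\sigma_k,\sigma_l]
=m_{kj}m_{lj}\,h_{\sigma_j}[\sigma_k,\sigma_l]$ gives
\begin{equation}
2YX-A\sigma=B .
\label{YX}
\end{equation}
The part $G\rho+\rho G^\dagger$ of the generator therefore contributes
$2\,\mathrm{Re}\Tr(BG^\dagger)=\Tr B(G+G^\dagger)$ to (\ref{dM}). Adding the pump
and the jumps, we obtain the balance equation
\begin{align}
-\partial_tM&=\Tr(A\Lambda)+\Tr(B\Gamma)+\sum_\nu E(J_\nu),\label{balance}\\
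E(J)&=\Tr(AJ\sigma J^\dagger)+\Tr(JBJ^\dagger)-2\Tr(YJXJ^\dagger).\label{E}
\end{align}
The Hamiltonian has dropped out, and no eigenvector of $\mathcal L$ has been used.

\subsection{The direction of time}

\noindent\textbf{Result 1.} \emph{A metric on $d$ levels is $1$-universal if and
only if it is a positive multiple of (\ref{kernel}) and, for every $q>0$, both $g_q$
and $h_q$ have property $L_d(q)$.}

\medskip
To see that the condition is sufficient, note that for any vector $u$
\begin{equation}
\langle u|A|u\rangle=2\sum_j\sum_{k,l}\overline{Y_{jk}u_k}\;
g_{\sigma_j}[\sigma_k,\sigma_l]\;Y_{jl}u_l .
\label{uAu}
\end{equation}
The $j$th term is a Loewner form with $d$ nodes, one of which is $\sigma_j$. Hence
$A\geq0$ for every $X$, and likewise $B\geq0$. This settles the first two terms of
(\ref{balance}).

It remains to treat $J=|u\rangle\langle v|$. The quantity $E(J)$ is $-\partial_tM$
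for the equation containing this jump alone. For that equation $X+\lambda\sigma$
solves (\ref{hom}) for every real $\lambda$, and the traces of $X$ and $\sigma$ are
conserved. Since $\Omega_\sigma\sigma$ is the identity matrix,
\begin{equation}
M_\sigma(X+\lambda\sigma)=M_\sigma(X)+2\lambda\Tr X+\lambda^2\Tr\sigma .
\end{equation}
Thus $E(J)$ is unchanged when $X$ is replaced by $X+\lambda\sigma$. We choose
$\lambda$ so that the new $X$ has $\langle v|X|v\rangle=0$ at the instant
considered. Then $JXJ^\dagger=0$. The two remaining terms of (\ref{E}), formed with
the new $A$ and $B$, are nonnegative. This proves sufficiency.

Conversely, a $1$-universal metric has the form (\ref{kernel}). Since $\Lambda$ and
$\Gamma$ are arbitrary, (\ref{balance}) forces $A\geq0$ and $B\geq0$ for all
$\sigma$ and $X$. Given $w\in\mathbb R^d$, choose
\begin{equation}
u=(\varepsilon,1,\dots,1),\qquad Y_{11}=w_1/\varepsilon,\qquad
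Y_{1k}=Y_{k1}=w_k\quad(k\geq2),
\end{equation}
and let the other elements of $Y$ vanish. In (\ref{uAu}) the term $j=1$ equals
$2\sum_{kl}w_k\,g_{\sigma_1}[\sigma_k,\sigma_l]\,w_l$, and the other terms are
$O(\varepsilon^2)$. Letting $\varepsilon\to0$ shows that $g_{\sigma_1}$ has property
$L_d(\sigma_1)$. The same choice for $X$, inserted in $B$, treats $h_{\sigma_1}$.
This completes the proof.

A kernel is \emph{homogeneous} if $m(tp,tq)=t\,m(p,q)$, so that $M$ scales in
proportion to the number of atoms. Then
\begin{equation}
m(p,q)=qf(p/q),\qquad f(x)=xf(1/x),\qquad f(1)=1 .
\label{f}
\end{equation}
With $\tilde f(x)=x/f(x)$ we have $h_q(p)=\tilde f(p/q)$. The symmetry of $f$ gives
$f[1/x,1/y]=(xf(y)-yf(x))/(x-y)$, and hence
\begin{equation}
\tilde f[x,y]=\frac{f[1/x,1/y]}{f(x)f(y)},\qquad
y\,f[x,y]+f[1/x,1/y]=f(y).
\label{ids}
\end{equation}
Both identities extend to $x=y$ by continuity. By the first, $\tilde f$ has property
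$L_n(1)$ exactly when $f$ has it. For homogeneous kernels, Result 1 therefore
reduces to the single condition that $f$ has property $L_d(1)$. The metrics of Petz
and Yamagata are those with $f$ operator monotone.

An $r$-universal metric has the following further properties for jumps of rank at
most $r$.
\begin{itemize}
\item Let the coefficients be constant, let all eigenvalues of $\mathcal L$ have
negative real part, and let $\sigma=\rho_0>0$. Then $M$ is analytic in $t$,
non-increasing, and tends to zero. It therefore decreases strictly unless
$\rho=\rho_0$. Jordan blocks of $\mathcal L$ are allowed.
\item By (\ref{YX}), $\Tr(A\sigma)+\Tr B=2M$. If $\Lambda\geq\kappa\sigma$ and
$\Gamma\geq\kappa$, it follows that $\partial_tM\leq-2\kappa M$.
\item Each $\sigma+sX$ solves (\ref{eom}). For $\rho>0$ the entropy-like quantity
$\int_0^1(1-s)M_{\sigma+sX}(X)\,ds$ is thus also non-increasing. When $m$ is the
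logarithmic mean, Taylor's formula identifies it with
$\Tr(\rho\log\rho-\rho\log\sigma-\rho+\sigma)$.
\end{itemize}

\subsection{Jump operators of higher rank}

\noindent\textbf{Result 2.} \emph{(a) Let $1\leq r\leq d$. If $m$ is homogeneous and
$f$ has property $L_{d+r-1}(1)$, then $M$ is $r$-universal. Moreover
$M_{\sigma'}(X')\leq M_\sigma(X)$ for every finite operation}
\begin{equation}
\sigma'=\sum_\nu K_\nu\sigma K_\nu^\dagger+N>0,\qquad
X'=\sum_\nu K_\nu XK_\nu^\dagger,\qquad
\sum_\nu K_\nu^\dagger K_\nu\leq1,\qquad N\geq0,
\label{op}
\end{equation}
\emph{in which the $d\times d$ matrices $K_\nu$ have rank at most $r$. In particular
$L_{2d-2}(1)$ suffices for all equations (\ref{eom}), and $L_{2d-1}(1)$ suffices for
all operations (\ref{op}).}

\emph{(b) If $d\geq4$ and $r\geq2$, every $r$-universal metric is a multiple of
(\ref{kernel}) with $m$ homogeneous and $f$ having property $L_d(1)$.}

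\medskip
The proof of (a) rests on one estimate. Let
$\tau=\sum_a\tau_a|e_a\rangle\langle e_a|$, with at most $r$ orthonormal vectors
$e_a$ and with $\tau_a>0$. We claim that
\begin{equation}
\Tr(A\tau)\geq\Sigma\equiv\sum_{a,b}m(\tau_a,\tau_b)|W_{ab}|^2,\qquad
W_{ab}=\langle e_a|Y|e_b\rangle .
\label{key}
\end{equation}
We prove this by writing the difference as a sum of small Loewner forms. The idea is
related to the Schwarz inequality proof of monotonicity in \cite{LR}, and to
Hansen's generalized Hessian matrices for matrix convexity in several variables
\cite{Hansen}.

Put $U_{ja}=\langle j|e_a\rangle$, so that $U^\dagger U=1$ and $W=U^\dagger YU$. For
each pair $(j,a)$, let $Q_{ja}$ be the Loewner form of $f$ with the following nodes
and coefficients:
\begin{equation}
\begin{array}{lll}
\text{node }\sigma_k/\sigma_j, & \text{coefficient }Y_{jk}U_{ka}, & k=1,\dots,d,\\[2pt]
\text{node }\tau_a/\tau_b, & \text{coefficient }-U_{jb}W_{ba}, & \text{all }b .
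\end{array}
\end{equation}
The node $1$ occurs in both lists. There are thus at most $d+r-1$ distinct nodes,
one of them equal to $1$, and so $Q_{ja}\geq0$. The sum $2\sum_{j,a}\tau_aQ_{ja}$
has three parts.
\begin{itemize}
\item Pairs of nodes from the first list give $\Tr(A\tau)$. This follows from
(\ref{uAu}) and
$g_{\sigma_j}[\sigma_k,\sigma_l]=f[\sigma_k/\sigma_j,\sigma_l/\sigma_j]$.

\item Pairs from the second list give $2\sum_{a,b}\tau_af'(\tau_a/\tau_b)|W_{ab}|^2$,
because $U^\dagger U=1$. We symmetrize in $a,b$ and use the second identity
(\ref{ids}) at $x=y=\tau_a/\tau_b$. The result is $\Sigma$.

\item Mixed pairs give
\[
-4\,\mathrm{Re}\sum_{j,k,a,b}\tau_a\,f[x,y]\,T_{jkab},\qquad
T_{jkab}=\overline{U_{ka}}\,Y_{kj}U_{jb}W_{ba},
\]
where $x=\sigma_k/\sigma_j$ and $y=\tau_a/\tau_b$. Since
$\overline{T_{jkab}}=T_{kjba}$, this equals
\[
-2\sum_{j,k,a,b}\big(\tau_af[x,y]+\tau_bf[1/x,1/y]\big)\,T_{jkab}.
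\]
By (\ref{ids}) the bracket is $\tau_bf(y)=m(\tau_a,\tau_b)$, independently of $j$
and $k$. As $\sum_{j,k}T_{jkab}=|W_{ab}|^2$, the result is $-2\Sigma$.
\end{itemize}
Adding the parts gives $\Tr(A\tau)-\Sigma=2\sum_{j,a}\tau_aQ_{ja}\geq0$, which is
(\ref{key}).

Now let $K$ have rank at most $r$, and write the singular value decomposition
\begin{equation}
K\sigma^{1/2}=\sum_a\sqrt{\tau_a}\,|e_a\rangle\langle\tilde e_a| .
\end{equation}
Put $\tilde Y=\sigma^{-1/2}X\sigma^{-1/2}$ and
\begin{equation}
Z_{ab}=\langle e_a|KXK^\dagger|e_b\rangle
=\sqrt{\tau_a\tau_b}\,\langle\tilde e_a|\tilde Y|\tilde e_b\rangle .
\end{equation}
The kernel $\tilde m(p,q)=pq/m(p,q)$ belongs to $\tilde f$, which also has property
$L_{d+r-1}(1)$. By (\ref{AB}), the matrix $A$ formed from $\tilde m$ and $\tilde Y$
is $\sigma^{-1/2}B\sigma^{-1/2}$. We apply (\ref{key}) to this matrix and to
$\sigma^{1/2}K^\dagger K\sigma^{1/2}=\sum_a\tau_a|\tilde e_a\rangle\langle\tilde e_a|$,
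obtaining
\begin{equation}
\Tr(KBK^\dagger)\geq\sum_{a,b}\frac{|Z_{ab}|^2}{m(\tau_a,\tau_b)} .
\label{keyB}
\end{equation}
Let $(\sigma',X')$ be any second pair, with associated matrices $Y'$ and $A'$, and
let $W'_{ab}=\langle e_a|Y'|e_b\rangle$. We apply (\ref{key}) to $A'$ and
$\tau=K\sigma K^\dagger$, and add (\ref{keyB}). Since
$\Tr(Y'KXK^\dagger)=\sum_{a,b}\overline{W'_{ab}}Z_{ab}$ is real, we find
\begin{equation}
\Tr(A'K\sigma K^\dagger)+\Tr(KBK^\dagger)-2\Tr(Y'KXK^\dagger)
\geq\sum_{a,b}\frac{|m(\tau_a,\tau_b)W'_{ab}-Z_{ab}|^2}{m(\tau_a,\tau_b)}\geq0 .
\label{square}
\end{equation}

For $(\sigma',X')=(\sigma,X)$ this says that $E(K)\geq0$. Property $L_d(1)$ also
gives $A,B\geq0$, so $M$ is $r$-universal by (\ref{balance}). For the operation
(\ref{op}) we sum (\ref{square}) over $\nu$ and use $A',B\geq0$:
\begin{equation}
2M_{\sigma'}(X')\leq\Tr(A'\sigma')+\Tr B .
\end{equation}
The function $\Tr(Y\Omega_\sigma^{-1}Y)$ is homogeneous of degree one in $\sigma$,
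so Euler's relation gives $\Tr(A\sigma)=M_\sigma(X)$. Then $\Tr B=M_\sigma(X)$ by
(\ref{YX}). The right side is therefore $M_{\sigma'}(X')+M_\sigma(X)$, and (a)
follows.

For (b), Result 1 leaves only homogeneity to be shown. Take
$J=|3\rangle\langle1|+|4\rangle\langle2|$ and
$\sigma=\mathrm{diag}(t_1p,t_1q,t_2p,t_2q,1,\dots,1)$. Let $X_{12}=X_{21}=x$ and
$X_{34}=X_{43}=y$ be the only nonzero elements of $X$. Then
$M=\alpha(t_1)x^2+\alpha(t_2)y^2$, now with $\alpha(t)=2/m(tp,tq)$. The variables
$(t_1,t_2,x,y)$ evolve exactly as $(p,q,x,y)$ did in (\ref{transfer}). The argument
given there shows that $t\alpha(t)$ is constant, which proves (b).

By (\ref{orders}), imposing the conditions for all $d$ gives back the operator
monotone functions.

An order proportional to $d$ remains necessary even if the reference is always a
steady state, as in \cite{AS}. Suppose that $m$ is homogeneous and that
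$M_{\rho_0}(\rho-\rho_0)$ is non-increasing for every stable equation (\ref{eom})
with constant coefficients and $\rho_0>0$. Let $n=\lfloor(d-1)/2\rfloor\geq1$, and
let $0<S\leq T$ be $n\times n$ matrices. On
$\mathbb C|0\rangle\oplus\mathbb C^n\oplus\mathbb C^n$, with one further uncoupled
level if $d$ is even, set
\begin{equation}
\rho_0=1\oplus S\oplus T,\qquad
G_0=0\oplus\begin{pmatrix}-1&0\\2&-1\end{pmatrix},\qquad
\mathcal L\rho=G_0\rho+\rho G_0^\dagger-\varepsilon\rho .
\end{equation}
This is a stable equation of the form (\ref{eom}) with steady state $\rho_0$, because
\begin{equation}
\Gamma=\varepsilon-G_0-G_0^\dagger\geq\varepsilon,\qquad
\Lambda=-\mathcal L\rho_0=\varepsilon\rho_0
+\left[0\oplus2\begin{pmatrix}S&-S\\-S&T\end{pmatrix}\right]\geq0 .
\end{equation}
Take $X=|\Psi\rangle\langle0|+|0\rangle\langle\Psi|$ with
$\Psi=0\oplus\psi\oplus\psi$. Then $M=2\langle\Psi|f(\rho_0)^{-1}|\Psi\rangle$, and
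as $\varepsilon\to0$ its derivative tends to
$4\langle\psi|f(T)^{-1}-f(S)^{-1}|\psi\rangle$. Hence $f(S)\leq f(T)$, so $f$ is
matrix monotone of order $\lfloor(d-1)/2\rfloor$.

\subsection{Comparison of dissipation rates}

Let $M^{\rm ar}$ be the Bures metric, with $m=(p+q)/2$. Let
$M^{\rm geo}=\Tr(X\sigma^{-1/2}X\sigma^{-1/2})$ be the metric with $m=\sqrt{pq}$.
Both belong to the Petz family and are therefore non-increasing, but this does not
relate their rates. For $c>1$ consider
\begin{equation}
M^{(c)}=\frac{cM^{\rm geo}-M^{\rm ar}}{c-1},\qquad
\frac1{f_c(x)}=\frac1{c-1}\left(\frac c{\sqrt x}-\frac2{1+x}\right).
\label{fc}
\end{equation}
This is a metric, since $M^{\rm geo}\geq M^{\rm ar}$. In the Appendix we show that,
for $n\geq2$, the function $f_c$ has property $L_n(1)$ exactly when
\begin{equation}
c\geq c_n\equiv1+\max_{|\varphi|\leq\pi/2}
\Big[(n-1)\cos\varphi+\tfrac12\sin\big(2(n-1)\varphi\big)\Big].
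\label{cn}
\end{equation}
These constants satisfy $n<c_n<n+\frac12$.

\medskip
\noindent\textbf{Result 3.} \emph{For every equation (\ref{eom}) with jumps of rank
at most $r$, and for all $\sigma>0$ and $X$,}
\begin{equation}
0\leq-\partial_tM^{\rm ar}\leq c_{d+r-1}\,\big(-\partial_tM^{\rm geo}\big).
\label{rates}
\end{equation}
\emph{For $r=1$ the constant $c_d$ is the best possible. For unrestricted jumps the
best constant lies between $d$ and $2d-\frac32$.}

\medskip
Indeed, (\ref{rates}) holds with a constant $c>1$ exactly when $M^{(c)}$ is
$r$-universal. By Result 2(a) this is so for $c=c_{d+r-1}$, and by Result 1 it
requires $c\geq c_d$.

Since $c_n\to\infty$, no $f_c$ is operator monotone. Thus for every $d\geq2$ the
explicit functional
\begin{equation}
\big(2d-\tfrac32\big)M^{\rm geo}-M^{\rm ar}
\label{new}
\end{equation}
is universal and lies outside the Petz--Yamagata family. The Appendix also shows
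that, for $d\geq5$, there are individual steady states at which (\ref{new}) differs
from every member of that family.

\section{Application: the driven two-level system}

In the model of \cite{AS}, two levels are pumped at rates $\Lambda_1,\Lambda_2$ and
decay at rates $\Gamma_1,\Gamma_2$. They are driven with coupling $V$ and detuning
$\omega$, and their coherence decays at a rate $\gamma\geq(\Gamma_1+\Gamma_2)/2$.
This is (\ref{eom}) with diagonal $\Lambda$ and $\Gamma$ and the single jump
$J=\sqrt{2\gamma-\Gamma_1-\Gamma_2}\,|2\rangle\langle2|$. All seven parameters may
now depend on time.

For $d=2$, a $1$-universal metric is universal, so Result 1 gives the complete list.
Let $p,q$ be the eigenvalues of the reference solution. In its eigenbasis,
\begin{equation}
M=\frac{X_{11}^2}p+\frac{X_{22}^2}q+\frac{2|X_{12}|^2}{m(p,q)} .
\label{M2}
\end{equation}
The conditions in (\ref{kernel}) imply $\partial_pm=\frac12$ at $p=q$. With
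$\theta=(m-q)/(p-q)$, the Loewner matrices of $g_q$ and $h_q$ at the nodes $q,p$ are
\begin{equation}
\begin{pmatrix}1/2&\theta\\ \theta&\partial_pm\end{pmatrix},\qquad
\begin{pmatrix}1/(2q)&(1-\theta)/m\\ (1-\theta)/m&(m-p\,\partial_pm)/m^2\end{pmatrix}.
\end{equation}
Hence (\ref{M2}) is universal if and only if
\begin{equation}
2\theta^2\leq\partial_pm\leq\frac{m-2q(1-\theta)^2}{p}
\qquad\text{for all }p\neq q .
\label{qubit}
\end{equation}
We note three consequences.
\begin{itemize}
\item For a homogeneous kernel, (\ref{qubit}) reduces to
$f'(x)\geq2\,(f(x)-1)^2/(x-1)^2$ for $x\neq1$. A single first-order inequality
replaces operator monotonicity.

\item For $m=\sqrt{pq}$ both inequalities in (\ref{qubit}) are strict, each being
equivalent to $(\sqrt p+\sqrt q)^2>4\sqrt{pq}$. They survive symmetric perturbations
that are supported in a fixed compact set away from $p=q$ and are small together
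with their first derivatives. Universal two-level metrics thus need be neither
analytic nor homogeneous.

\item Equation (\ref{cn}) gives
$c_2=1+\max_\varphi\cos\varphi\,(1+\sin\varphi)=1+3\sqrt3/4$. Every pumped two-level
system therefore obeys
\begin{equation}
-\partial_tM^{\rm ar}\leq\Big(1+\frac{3\sqrt3}4\Big)\big(-\partial_tM^{\rm geo}\big),
\end{equation}
and no smaller constant holds for all two-level equations (\ref{eom}).
\end{itemize}

\section{Conclusion}

The construction of \cite{AS} supplies one quadratic Lyapunov function for one
constant generator. The theorems of Petz and Yamagata supply those which work for
all generators in all dimensions. We have treated the case of all generators on a
fixed number of levels. For level-to-level transitions the classification is
complete, and it has a simple physical content: a metric of the form (\ref{kernel})
which decreases under pumping and under decay also decreases under every such
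transition. The additional functionals give inequalities such as (\ref{rates}),
which have no dimension-independent counterpart.

We have assumed completely positive relaxation and a differentiable metric. For
$d\geq3$ and jumps of rank $r\geq2$, a gap remains between the necessary size $d$ of
the Loewner matrices and the sufficient size $d+r-1$. Whether size $d$ suffices for
homogeneous kernels and all jumps is left open.

\appendix
\section{Details of the Loewner matrices of $f_c$}

Take $n$ distinct nodes $x_j=s_j^2$, with $s_j>0$. Since
$f[x,y]=f(x)f(y)\,(-1/f)[x,y]$, Eq.~(\ref{fc}) gives
\begin{equation}
f_c[x_j,x_k]=\frac{f_c(x_j)f_c(x_k)}{(c-1)s_js_k}\,\big(cC_{jk}-2\phi_j\phi_k\big),
\qquad C_{jk}=\frac1{s_j+s_k},\qquad \phi_j=\frac{s_j}{1+s_j^2}.
\label{A1}
\end{equation}
The matrix $C$ is the Gram matrix of the functions $e^{-s_jt}$ on $t>0$, and is thus
positive definite. The Loewner matrix is therefore positive semidefinite exactly
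when $c\geq2\phi^TC^{-1}\phi$.

Define $e(z)_j=1/(s_j+z)$ and $b(z)=\prod_j(s_j-z)/(s_j+z)$. We use the classical
identity
\begin{equation}
e(z)^TC^{-1}e(w)=\frac{1-b(z)b(w)}{z+w}.
\label{A2}
\end{equation}
To verify it, regard the right side as a function of $z$. It vanishes at infinity
and is regular at $z=-w$, because $b(-w)b(w)=1$. Its only poles are simple ones at
the points $-s_j$, so it equals $e(z)^Tv$ for some vector $v$. Setting $z=s_k$ gives
$Cv=e(w)$, as required.

Now $\phi=(e(i)+e(-i))/2$. Write $s_j=\cot(\vartheta_j/2)$ with
$0<\vartheta_j<\pi$. Then $b(i)=\exp(-i\sum_j\vartheta_j)$ and
$-b'(i)/b(i)=\sum_j\sin\vartheta_j$, and (\ref{A2}) yields
\begin{equation}
2\phi^TC^{-1}\phi=-\frac{b'(i)}{b(i)}+\mathrm{Re}\,\frac{1-b(i)^2}{2i}
=\sum_j\sin\vartheta_j+\tfrac12\sin\Big(2\sum_j\vartheta_j\Big).
\label{A3}
\end{equation}
The node $x_1=1$ corresponds to $\vartheta_1=\pi/2$. With
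$\vartheta_j=\pi/2-\varphi_j$ for $j\geq2$, the right side becomes
\begin{equation}
1+\sum_{j\geq2}\cos\varphi_j-\tfrac12(-1)^n\sin\Big(2\sum_{j\geq2}\varphi_j\Big),
\qquad|\varphi_j|<\pi/2 .
\end{equation}
The sign of the last term is reversed by $\varphi_j\to-\varphi_j$. At fixed
$\sum_j\varphi_j$, concavity of the cosine shows that equal angles give the largest
value. The supremum is thus $c_n$, which proves (\ref{cn}).

Finally, let $n=d(d-1)/2$ and $1<c<n$. We show that there is a $\sigma$ at which
$M^{(c)}$ coincides with no Petz metric. Take
$\sigma_j=\exp(2^j\varepsilon)$. The ratios $\sigma_j/\sigma_k$ assume $2n+1$
distinct values, all tending to $1$ as $\varepsilon\to0$. Suppose that, along a
sequence $\varepsilon\to0$, a positive operator monotone function $F_\varepsilon$
agrees with $f_c$ at these values. As $F_\varepsilon(1)=1$, Loewner's representation
\cite{Loewner} reads
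\begin{equation}
F_\varepsilon(x)=\int_0^1\frac{x}{(1-u)x+u}\,d\mu_\varepsilon(u),
\end{equation}
with $\mu_\varepsilon$ a probability measure. A subsequence therefore converges,
uniformly in a complex neighborhood of $1$, to an operator monotone function $F$. By
Hurwitz's theorem, $F-f_c$ vanishes at $1$ to order at least $2n+1$.

Take successive divided differences of the rows and columns of an $n\times n$ Loewner
matrix, which is a congruence, and let all nodes tend to $1$. The limit involves only
derivatives at $1$ of order at most $2n-1$. It is positive semidefinite for $F$, and
hence for $f_c$. By (\ref{A1}), the limit for $f_c$ is congruent to
$c\bar C-2\bar\phi\bar\phi^T$, where the bars denote the corresponding limits for
divided differences in $s$. The matrix $\bar C$ is the Gram matrix of the functions
$(-t)^ke^{-t}/k!$, $0\leq k<n$, and is positive definite. Congruence does not change
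$\phi^TC^{-1}\phi$, so (\ref{A3}) gives $c\geq2\bar\phi^T\bar C^{-1}\bar\phi=n$. This
contradicts $c<n$.

The argument applies to $c=2d-\frac32$ when $d\geq5$. Every $\sigma>0$ is a steady
state, for example of $\partial_t\rho=\sigma-\rho$, so the statement following
(\ref{new}) is proved.

\end{document}
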